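\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\title[Denjoy-Carleman regularity below $\Cl^2$]{Denjoy-Carleman microlocal regularity for first-order nonlinear PDEs below $\Cl^2$}
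\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve $u_t=f(x,t,u,u_x)$, $x\in\R^N$, with $f$ of Denjoy-Carleman class $\Cl^\M$ in $(x,t)$ and holomorphic in the other variables, and let $L^u$ be the linearized operator. The inclusion
\[
\WF_\M(u)\subset\Char(L^u)
\]
is known for $u\in\Cl^2$. We prove it for Lipschitz solutions with gradient in $W^{N/(N+2),N+2}$, hence for $u\in\Cl^{1,\alpha}$ with $\alpha>N/(N+2)$. The Sobolev order $N/(N+2)$ is optimal for every $N$. For $N\geq2$ the inclusion is false for $\Cl^1$ solutions, and even for $\Cl^{1,\alpha}$ solutions with small $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N\times\R^d=\R^n$ and $W\subset\C\times\C^N$ be open, with points $y=(x,t)$ and $(\zeta_0,\zeta)$. Fix $\nu\in\C^d$ and a smooth function $f$ on $\Omega\times W$, holomorphic in $(\zeta_0,\zeta)$. To a complex-valued solution of
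\begin{equation}\label{eq:pde}
\nu\cdot u_t=f(x,t,u,u_x)
\end{equation}
one attaches the linearized operator
\[
L^u=\nu\cdot\frac{\partial}{\partial t}-\sum_{j=1}^N f_{\zeta_j}(x,t,u,u_x)\frac{\partial}{\partial x_j}.
\]
The classical case is $d=\nu=1$. We ask how regular $u$ has to be for the inclusion
\begin{equation}\label{eq:incl}
\WF_\M(u)\subset\Char(L^u)
\end{equation}
to hold when $f$ is of Denjoy-Carleman class $\Cl^\M$ in $y$.

N. Hanges and F. Treves \cite{HT} obtained \eqref{eq:incl} in the analytic class for $u\in\Cl^2$. The smooth analogue is due to J. Y. Chemin \cite{Ch} and C. H. Asano \cite{As}. Still for $\Cl^2$ solutions, R. F. Barostichi and G. Petronilho \cite{BP} treated Gevrey classes, and Z. Adwan and G. Hoepfner \cite{AH} strongly non-quasianalytic ones. N. Braun Rodrigues and A. V. da Silva Jr. \cite{BS} reached all regular Denjoy-Carleman classes, and later extended their theorem to systems \cite{SB}. For quasilinear analytic equations one derivative is enough, as G. M\'etivier showed in \cite[Theorem 2.1]{Me2}. For fully nonlinear equations we know of no earlier result below $\Cl^2$.

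Both sides of \eqref{eq:incl} make sense for $u\in\Cl^1$, so it is natural to expect that $\Cl^1$ suffices. It does not, but $\Cl^2$ can be weakened considerably. Our main result, Theorem \ref{thm:main}, gives \eqref{eq:incl} for Lipschitz solutions such that
\begin{equation}\label{eq:reg}
\nabla u\in W_\loc^{\frac N{N+2},\,N+2}\qquad\text{or}\qquad\nabla u\in W^{1,N}_\loc.
\end{equation}
This covers $\Cl^{1,\alpha}$ for $\alpha>N/(N+2)$. The logarithmic convexity assumed in \cite{BS,SB} is also replaced by a weaker condition, which is necessary (Remark \ref{rmk:weights}).

Both spaces in \eqref{eq:reg} have the form $W^{\sigma,q}$ with $\sigma q=N$, and for every $N$ there is a Lipschitz counterexample with gradient in all $W^{\sigma,q}_\loc$ with $\sigma q<N$ (Proposition \ref{prop:cone}). Moreover, the equation
\begin{equation}\label{eq:cubic}
u_{t_1}+iu_{t_2}=u_x^3
\end{equation}
has a $\Cl^{1,\alpha}$ solution, for some $\alpha>0$, whose $\Cl^\infty$ wave-front set contains every nonzero covector over a ball (Theorem \ref{thm:holder}). Regarding $t_2$ as a space variable and adding dummy variables, we see that \eqref{eq:incl} fails for $\Cl^1$ solutions of the classical equation for every $N\ge2$ and every $\M$. Equation \eqref{eq:cubic} is also an instance of \eqref{eq:pde} with $N=1$, so \eqref{eq:incl} holds for it when $\nabla u\in W_\loc^{1/3,3}$. Theorem \ref{thm:sobolev} shows that this order $1/3$ is sharp even among $\Cl^1$ solutions. We do not determine the exact H\"older threshold, nor whether \eqref{eq:reg} is sharp within $\Cl^1$ for $N\geq2$, nor whether $\Cl^1$ suffices when $n=2$.

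As in \cite{HT,As,BS}, we add a variable and use approximate first integrals of a Hamiltonian vector field. The resulting integral identity is of the kind used in \cite{Me1}. The difficulty is that its Jacobians contain second derivatives of $u$. We therefore apply it to a mollification $v$ of $u$, which is no longer a solution. The contact structure shows that the new error is the \emph{undifferentiated} residual of $v$ times minors of $D^2v$ of order at most $N$. We remove this error with the commutator estimate of Constantin, E and Titi \cite{CET}; compare \cite{DI}, where $W^{1/3,3}$ appears for the planar eikonal equation. The remaining minors are bounded in the spirit of Brezis--Nguyen \cite{BN} and Baer--Jerison \cite{BJ}. The $\Cl^1$ counterexamples adapt the convex integration of Nash and Gromov \cite{Na,Gr,CDS} and the classical pyramid construction for differential inclusions (see \cite{DM}).

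Section \ref{sec:dc} fixes the classes, Section \ref{sec:approx} constructs the approximate solutions, Section \ref{sec:pde} proves the regularity theorem, and Section \ref{sec:ex} contains the counterexamples.

\section{Denjoy-Carleman classes}\label{sec:dc}

We call $\M=(M_k)_{k\ge0}$ \emph{admissible} if the numbers $m_k=M_k/k!$ satisfy, for some $C$:
\begin{enumerate}
\item[a)] $m_k\geq m_0=1$;
\item[b)] $m_{k+1}\leq C^{k+1}m_k$;
\item[c)] $m_j^{1/j}\leq Cm_k^{1/k}$ for $1\leq j\leq k$.
\end{enumerate}
The regular sequences of \cite{BS} are admissible, and so is $M_k=k!$. For $k\ge1$ put $\rho_k=\max_{1\le j\le k}m_j^{1/j}$. Then
\begin{equation}\label{eq:rho}
m_j\leq\rho_k^j\quad(0\le j\le k),\qquad k!\,\rho_k^k\leq C^kM_k.
\end{equation}
A smooth function $g$ is of class $\Cl^\M$ if $|\partial^\beta g|\le C^{|\beta|+1}M_{|\beta|}$ on each compact set. For $f$ these bounds in $y$ are understood to be locally uniform in $(\zeta_0,\zeta)$. By Cauchy's inequalities and \eqref{eq:rho}, they then hold for derivatives in all the variables.

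\begin{defn}
A point $(y_0,\xi_0)$, $\xi_0\neq0$, lies outside $\WF_\M(u)$ if there are a conic neighborhood $\Gamma$ of $\xi_0$ and a bounded sequence $(u_k)$ in $\mathcal E'$, equal to $u$ on a fixed neighborhood of $y_0$, such that $|\widehat{u_k}(\xi)|\leq C^{k+1}M_k|\xi|^{-k}$ for all $\xi\in\Gamma$ and all $k$.
\end{defn}

This is H\"ormander's definition \cite[Section 8.4]{Ho}. For regular sequences it agrees with the FBI definition used in \cite{BS}; see \cite{Fu}. The $\Cl^\infty$ wave-front set $\WF(u)$ is contained in $\WF_\M(u)$.

In Sections \ref{sec:dc}--\ref{sec:pde}, functions of real and complex variables are holomorphic in the complex ones. Given a compact set $K$, we write $\|g\|_j$ for the supremum on $K$ of the derivatives of $g$ of order at most $j$. The next lemma is a standard majorant argument; compare \cite{RS}.

\begin{lem}\label{lem:iter}
Let $H=\sum_{i=1}^la_i\partial_{w_i}$, with $|\partial^\beta a_i|\le C_0^{|\beta|+1}M_{|\beta|}$ on $K$ for all $\beta$, where $C_0\ge1$. There is $C$, independent of $j$, $A$ and $g$, such that
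\[
\|H^jg\|_3\leq AC^{j+1}M_j
\]
whenever $|\partial^\beta g|\le AC_0^{|\beta|}M_{|\beta|}$ on $K$ for $|\beta|\le j+3$.
\end{lem}

\begin{proof}
Let $R=C_0\rho_{j+3}$ and $\sigma=\sum w_i$. Up to order $j+3$, the derivatives of $a_i/C_0$ and $g/A$ on $K$ are dominated by those of $(1-R\sigma)^{-1}$ at the origin. By Leibniz's rule, the derivatives of $H^jg$ of order at most three are dominated by those of
\[
A(lC_0R)^j\,1\cdot3\cdots(2j-1)\,(1-R\sigma)^{-2j-1}
\]
at the origin. These are at most $AC^{j+1}j!\rho_{j+3}^{j+3}$. Now use \eqref{eq:rho} and b).
\end{proof}

\section{Approximate solutions for the Hamiltonian vector field}\label{sec:approx}

Let $\M$ be admissible and let $f$ be of class $\Cl^\M$ in $y$. Write $p=(\zeta,\tau)\in\C^N\times\C^d$, and set $F(y,\zeta_0,p)=\nu\cdot\tau-f(y,\zeta_0,\zeta)$ and
\[
H=F_p\cdot\partial_y+(p\cdot F_p-F)\,\partial_{\zeta_0}-(F_y+pF_{\zeta_0})\cdot\partial_p .
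\]
The functions $Hy$, $H\zeta_0$ and $H\zeta$ do not depend on $\tau$. Hence $H$ preserves the functions independent of $\tau$.

Fix a ball $B$ with $2B\Subset\Omega$, a compact convex set $K_0\subset W$ and $R>0$, and let $K=\overline B\times K_0\times\{|\tau|\le R\}$. In this section $v$ is any smooth function with $(y,v,\nabla v)\in K$ for $y\in\overline B$. We write $g^v=g(y,v,\nabla v)$, so that $F^v$ is the residual of $v$. The symbol $\mu(v)$ runs over the minors of order $0,1,\dots,N$ of the $n\times n$ Hessian $D^2v$, the minor of order zero being $1$.

The formal solution of $(\partial_s-H)g^\sharp=0$ with initial datum $g$ is $g^\sharp=\sum_{j\ge0}s^jH^jg/j!$. The map $g\mapsto g^\sharp$ is multiplicative.

\begin{lem}\label{lem:contact}
There is a formal series $\kappa$ in $s$ such that, for every smooth $\chi(y)$ and every $v$,
\[
\det\frac{\partial\big((\chi\zeta_0)^\sharp,y^\sharp\big)^v}{\partial(s,y)}=-F^v\,(\kappa\chi^\sharp)^v\det\frac{\partial(y^\sharp)^v}{\partial y}.
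\]
\end{lem}

\begin{proof}
For a one-form $\omega=\sum a_i\,\d g_i$ put $\omega^\sharp=\sum a_i^\sharp\,\d g_i^\sharp$, where $\d$ now also acts on $s$. If $\mathcal L_H$ is the Lie derivative, Leibniz's rule gives
\[
\omega^\sharp=\sum_j\frac{s^j}{j!}\mathcal L_H^j\omega+\omega(H)^\sharp\,\d s.
\]
In particular $\omega^\sharp$ depends only on $\omega$. For the contact form $\vartheta=\d\zeta_0-p\cdot\d y$ one computes
\[
\vartheta(H)=-F,\qquad\mathcal L_H\vartheta=-F_{\zeta_0}\vartheta,\qquad HF=-F_{\zeta_0}F.
\]
Thus $\vartheta^\sharp=\kappa(\vartheta-F\,\d s)$ with $\kappa=\sum_js^j(H-F_{\zeta_0})^j1/j!$. Since $\d(\chi\zeta_0)-\chi\vartheta$ is a combination of the $\d y_j$,
\[
\d(\chi\zeta_0)^\sharp\wedge\d y_1^\sharp\wedge\dots\wedge\d y_n^\sharp=\kappa\chi^\sharp(\vartheta-F\,\d s)\wedge\d y_1^\sharp\wedge\dots\wedge\d y_n^\sharp.
\]
The substitution $(\zeta_0,p)=(v,\nabla v)$ annihilates $\vartheta$ and gives the identity.
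\end{proof}

For $k\ge1$ choose $\chi_k\in\Cl_c^\infty(B)$, equal to $1$ on $\frac12B$, with
\[
|\partial^\beta\chi_k|\le(Ck)^{|\beta|}\le e^kC^{|\beta|}|\beta|!,\qquad|\beta|\le k+3;
\]
see \cite[Theorem 1.4.2]{Ho}. Let $Z$ and $G$ be the sums of the terms of degree at most $k$ in $y^\sharp$ and $(\chi_k\zeta_0)^\sharp$, respectively. Put $\Delta_v=\det\partial(G^v,Z^v)/\partial(s,y)$.

\begin{prop}\label{prop:approx}
There are $\delta_0,C>0$, independent of $k$, and functions $a_\mu,b_\mu$ of $(s,y,\zeta_0,p)$, vanishing for $y\notin\supp\chi_k$, such that for $0\le s\le\delta_0/\rho_k$ and all $v$:
\begin{enumerate}
\item $\|Z\|_2\le C$ and $\|Z-y-sF_p\|_0\le C\rho_ks^2$;
\item $G^v\det\partial_yZ^v=\sum_\mu a_\mu^v\,\mu(v)$, with $\|a_\mu\|_2\le C^k$;
\item $\Delta_v=\sum_\mu b_\mu^v\,\mu(v)+\mathcal R_v$, with $\|b_\mu\|_2\le C^k(\rho_ks)^k$ and $|\mathcal R_v|\le C_k|F^v|(1+|D^2v|)^N$.
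\end{enumerate}
The norms are taken on $K$ for fixed $s$, and $C_k$ does not depend on $v$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:iter}, b) and \eqref{eq:rho}, for $1\le j\le k$ the coefficient of $s^j$ in $Z$ has norm $\|\cdot\|_3$ at most $C^{j+1}m_j\le C_1^j\rho_k^{j-1}$. The same holds for $G$ with an extra factor $e^k$. Take $\delta_0=1/(4C_1)$. Summation gives (1). It also shows that, for complex $|s|\le2\delta_0/\rho_k$, the norms $\|\cdot\|_3$ of $Z$, $\partial_sZ$, $e^{-k}G$ and $e^{-k}\partial_sG$ are bounded independently of $k$.

Let $g$ be $G$ or a component of $Z$. It does not depend on $\tau$, so
\[
\d(g^v)=(g_s)^v\d s+(g_y+pg_{\zeta_0})^v\cdot\d y+\sum_{i=1}^N(g_{\zeta_i})^v\,\d(v_{x_i}).
\]
Each of the $N$ forms $\d(v_{x_i})$ occurs at most once in a nonzero exterior product. Expanding therefore gives (2), and also $\Delta_v=\sum\tilde b_\mu^v\,\mu(v)$, where the $\tilde b_\mu$ are polynomials in $s$ with $\|\tilde b_\mu\|_2\le C^k$ for $|s|\le2\delta_0/\rho_k$.

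Let $b_\mu$ be the part of $\tilde b_\mu$ of degree at least $k$. Cauchy's inequalities in $s$ give its bound. The remainder $\mathcal R_v$ is the part of $\Delta_v$ of degree less than $k$. Modulo $s^k$, $\Delta_v$ equals the formal Jacobian of Lemma \ref{lem:contact} with $\chi=\chi_k$. By the same expansion, every coefficient of $\det\partial_y(y^\sharp)^v$ is $O((1+|D^2v|)^N)$, and the bound for $\mathcal R_v$ follows.
\end{proof}

\section{Nonlinear PDEs}\label{sec:pde}

Recall that, for $0<\sigma<1$, a function $g\in L^q_\loc$ belongs to $W_\loc^{\sigma,q}$ if $|g(y)-g(y')|^q|y-y'|^{-n-\sigma q}$ is locally integrable in $(y,y')$.

\begin{defn}
Let $u$ be locally Lipschitz on $\Omega$. Denote by $K_u(y_0)$ the intersection, over the neighborhoods $U$ of $y_0$, of the closed convex hulls of the essential range of $(u,u_x)|_U$. We call $u$ a \emph{Lipschitz solution} if every $K_u(y_0)$ lies in $W$ and \eqref{eq:pde} holds almost everywhere. The set $\Char(L^u)$ consists of the points $(y_0,\xi)$, $\xi\ne0$, such that $0$ is in the convex hull of
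\[
\{F_p(y_0,\zeta_0,\zeta)\cdot\xi:(\zeta_0,\zeta)\in K_u(y_0)\}\subset\C.
\]
\end{defn}

For $u\in\Cl^1$ the set $K_u(y_0)$ is a point, and these are the usual notions.

Let $\phi\geq0$ be an even mollifier supported in the unit ball. Put $u_\epsilon=u*\phi_\epsilon$ for $0<\epsilon\le\epsilon_0$, where $\epsilon_0$ is half the radius of $B$.

\begin{lem}\label{lem:moll}
Let $u$ be a Lipschitz solution satisfying \eqref{eq:reg}, with $(u,u_x)\in K_0$ and $|u_t|\le R$ almost everywhere on $2B$. Then
\begin{equation}\label{eq:flux}
\liminf_{\epsilon\to0}\int_B|F^{u_\epsilon}|\,(1+|D^2u_\epsilon|)^N\,\d y=0.
\end{equation}
Moreover, there is $C$ such that, for all $\epsilon$, all $\mu$, and all $a(y,\zeta_0,p)$ vanishing for $y$ outside a compact subset of $B$,
\begin{equation}\label{eq:minor}
\Big|\int_Ba^{u_\epsilon}\mu(u_\epsilon)\,\d y\Big|\le C\|a\|_2.
\end{equation}
\end{lem}

\begin{proof}
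By convexity, $(y,u_\epsilon,\nabla u_\epsilon)\in K$ on $\overline B$. If $\nabla u\in W^{1,N}_\loc$, then $(1+|D^2u_\epsilon|)^N$ converges in $L^1(B)$ and $F^{u_\epsilon}\to0$ boundedly almost everywhere. Both claims follow in this case.

In the fractional case put $q=N+2$ and
\[
\omega(\epsilon)^q=\epsilon^{-n}\int_{|h|<\epsilon}\int_B|\nabla u(y-h)-\nabla u(y)|^q\,\d y\,\d h.
\]
The function $\omega$ is bounded, and Fubini's theorem gives
\begin{equation}\label{eq:omega}
\int_0^{\epsilon_0}\omega(\epsilon)^q\epsilon^{-N-1}\,\d\epsilon<\infty.
\end{equation}
Since $\int\nabla\phi=0$ and $\int h\phi(h)\,\d h=0$, we have
\begin{equation}\label{eq:Lq}
\|D^2u_\epsilon\|_{L^q(B)}\le C\omega/\epsilon,\qquad\|\partial_\epsilon u_\epsilon\|_{L^q(B)}\le C\omega.
\end{equation}
Let $J=(y,u,\nabla u)$, so that $J*\phi_\epsilon=(y,u_\epsilon,\nabla u_\epsilon)$. Expand $0=F(J(y-h))$ about $J*\phi_\epsilon(y)$ and average against $\phi_\epsilon(h)$. The linear term disappears. As the mean minimizes the quadratic deviation, we obtain
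\begin{equation}\label{eq:cet}
|F^{u_\epsilon}(y)|\le C\int\phi_\epsilon(h)|J(y-h)-J(y)|^2\,\d h.
\end{equation}
Hence $\|F^{u_\epsilon}\|_{L^{q/2}(B)}\le C(\epsilon+\omega)^2$. By H\"older's inequality, the integral in \eqref{eq:flux} is at most $C(\epsilon+\omega)^q\epsilon^{-N}$. Its lower limit is zero by \eqref{eq:omega}.

For \eqref{eq:minor}, write $v=u_\epsilon$, and let $\mu^{ij}$ be the cofactor of the entry $v_{ij}$ in the minor $\mu=\mu(v)$. Piola's identity and the symmetry of the Hessian give $\sum_i\partial_i\mu^{ij}=\sum_j\partial_j\mu^{ij}=0$. Integrating by parts, we find
\[
\frac{\d}{\d\epsilon}\int_Ba^v\mu\,\d y=\int_B\partial_\epsilon v\,\Big[(a_{\zeta_0})^v\mu-\sum_l\partial_l\big((a_{p_l})^v\mu\big)+\sum_{i,j}\mu^{ij}\partial_i\partial_j(a^v)\Big]\d y.
\]
The third derivatives of $v$ enter the two sums through the same expression $\sum(a_{p_l})^v\mu^{ij}v_{ijl}$, so they cancel. The bracket is therefore at most $C\|a\|_2(1+|D^2v|)^{N+1}$ in modulus. By \eqref{eq:Lq}, the derivative is bounded by $C\|a\|_2(1+\omega^q\epsilon^{-N-1})$. Integrate from $\epsilon$ to $\epsilon_0$ and use \eqref{eq:omega}.
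\end{proof}

\begin{thm}\label{thm:main}
Let $\M$ be admissible, and let $f$ be of class $\Cl^\M$ in $(x,t)$ and holomorphic in $(\zeta_0,\zeta)$. Every Lipschitz solution $u$ of \eqref{eq:pde} with the property \eqref{eq:reg} satisfies
\[
\WF_\M(u)\subset\Char(L^u).
\]
In particular this holds for solutions of class $\Cl^{1,\alpha}$ with $\alpha>N/(N+2)$. If $f$ is only $\Cl^\infty$ in $(x,t)$, the same is true of $\WF(u)$.
\end{thm}

\begin{proof}
Let $(y_0,\xi_0)\notin\Char(L^u)$. After multiplying $\nu$ and $f$ by a constant of modulus one, we have $\Im F_p\cdot\xi_0<0$ on $\{y_0\}\times K_u(y_0)$. Choose a compact convex neighborhood $K_0$ of $K_u(y_0)$, a ball $B$ centered at $y_0$, numbers $R,\gamma>0$ and a conic neighborhood $\Gamma$ of $\xi_0$ such that Lemma \ref{lem:moll} applies and
\[
\Im F_p\cdot\xi\le-2\gamma|\xi|\quad\text{on }K,\qquad\xi\in\Gamma.
\]
By Proposition \ref{prop:approx}(1) there is $\delta\in(0,\delta_0]$, independent of $k$, such that
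\begin{equation}\label{eq:phase}
\|e^{-i\xi\cdot Z}\|_2\le C|\xi|^2e^{-\gamma s|\xi|},\qquad0\le s\le s_k:=\delta/\rho_k,\quad\xi\in\Gamma,\ |\xi|\ge1.
\end{equation}
Let $v=u_\epsilon$. The form $e^{-i\xi\cdot Z^v}G^v\,\d Z_1^v\wedge\dots\wedge\d Z_n^v$ vanishes for $y$ near $\partial B$, and its differential is $e^{-i\xi\cdot Z^v}\Delta_v\,\d s\wedge\d y$. Stokes' theorem gives
\[
\widehat{\chi_kv}(\xi)=\int_Be^{-i\xi\cdot Z^v}G^v\det\partial_yZ^v\,\d y\,\Big|_{s=s_k}-\int_0^{s_k}\!\!\int_Be^{-i\xi\cdot Z^v}\Delta_v\,\d y\,\d s.
\]
Insert parts (2) and (3) of Proposition \ref{prop:approx}. For fixed $k$ and $\xi$, the contribution of $\mathcal R_v$ tends to zero along a sequence $\epsilon\to0$, by \eqref{eq:flux}. To the other terms apply \eqref{eq:minor} with $a=e^{-i\xi\cdot Z}a_\mu$ and $a=e^{-i\xi\cdot Z}b_\mu$. In the limit, \eqref{eq:phase} yields
\begin{align*}
|\widehat{\chi_ku}(\xi)|&\le C^k|\xi|^2\Big(e^{-\gamma\delta|\xi|/\rho_k}+\int_0^\infty(\rho_ks)^ke^{-\gamma s|\xi|}\,\d s\Big)\\
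&\le C_1^k\,k!\rho_k^k\,|\xi|^{2-k}\le C_2^kM_k|\xi|^{2-k}.
\end{align*}
By b), the sequence $\chi_{k+2}u$ shows that $(y_0,\xi_0)\notin\WF_\M(u)$.

If $f$ is only smooth, take a single cutoff $\chi$. For each $k$, take $\rho_k$ so large that the coefficient bounds in the proof of Proposition \ref{prop:approx} hold. Since $B$ and $\Gamma$ do not depend on $k$, the same estimate shows that $\widehat{\chi u}$ decays rapidly in $\Gamma$.
\end{proof}

Applied to each equation of a system $u_{t_j}=f_j(x,t,u,u_x)$, the theorem extends the result on systems in \cite{SB} from $\Cl^2$ to \eqref{eq:reg}.

\begin{rmk}\label{rmk:weights}
Let $(M_k)$ be log-convex and satisfy a) and b). Then Theorem \ref{thm:main} holds for $\M$ only if c) does. Indeed, let $g(t)$ be of class $\Cl^\M$ and nowhere zero. The function $u(x,t)=1/g(t)$, $x\in\R$, solves $u_{t_j}=\lambda u_x-g_{t_j}u^2$ for all $j$ and $\lambda=0,1$. No covector is characteristic for all these equations, so $1/g\in\Cl^\M$. Thus the class is inverse-closed, which for such sequences is equivalent to c) by \cite[Theorem 1]{RS}.
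\end{rmk}

\section{Counterexamples}\label{sec:ex}

We begin with the sharpness of \eqref{eq:reg}.

\begin{prop}\label{prop:cone}
For every $N\geq1$, the function
\[
u(x,t)=|x|-\frac t2+\frac{(|x|-t)_+^2}{2(1+t)},\qquad x\in\R^N,\ |t|<1,
\]
is a Lipschitz solution of $u_t=-\frac12\sum u_{x_j}^2$ with $\WF(u)\not\subset\Char(L^u)$. Its gradient is in $W^{\sigma,q}_\loc$ whenever $0<\sigma\le1\le q$ and $\sigma q<N$.
\end{prop}

\begin{proof}
With the locally Lipschitz function $a=(|x|-t)_+/(1+t)$, we have $u_x=(1+a)x/|x|$ and $u_t=-(1+a)^2/2$. This gives the equation. It also gives the regularity, because $x/|x|\in W^{\sigma,q}_\loc$ for $\sigma q<N$.

The covectors $\pm\d t$ are nowhere characteristic. If they were absent from $\WF(u)$, then $t\mapsto\int u(x,t)\chi(x)\,\d x$ would be smooth for all $\chi\in\Cl_c^\infty$. Take $\chi$ radial and equal to $1$ near $0$. Near $t=0$ this integral is a smooth function plus a nonzero multiple of
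\[
\frac{\mathbf 1_{t<0}}{1+t}\int_t^0(r-t)^2r^{N-1}\,\d r=-\frac{2\,t^{N+2}\,\mathbf 1_{t<0}}{N(N+1)(N+2)(1+t)},
\]
which is not smooth.
\end{proof}

We turn to \eqref{eq:cubic}. From now on $y=(x,t_1,t_2)\in\R^3$, $B_r$ is the ball of radius $r$ about $0$, and $\|\cdot\|$ is the norm of $L^\infty(\R^3)$. The equation reads $E(\nabla u)=0$, where $E(A)=A_0^3-A_1-iA_2$ for $A\in\C^3$. We shall perturb the solution $u_*=x+t_1$.

To $b\in\C$ and $0<\delta\le1$ we associate the coordinates $X=x+t_1\Re b+t_2\Im b$ and $T=\delta t$, in which
\begin{equation}\label{eq:coord}
\partial_x=\partial_X,\qquad\partial_{t_1}+i\partial_{t_2}=b\,\partial_X+\delta(\partial_{T_1}+i\partial_{T_2}).
\end{equation}
Let $|\nabla g|_{b,\delta}$ be the length of the gradient in these coordinates. It changes by a bounded factor if $b$ changes by $O(\delta)$ or $\delta$ by a bounded factor. For bounded $b$ it lies between $C^{-1}|\nabla g|$ and $C\delta^{-1}|\nabla g|$.

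\begin{defn}
For $v$ smooth on $\R^3$ put $p=v_x$, $r=E(\nabla v)$ and $\Phi=(p/\delta,r/\delta^2)$. We say that $v$ is \emph{of type} $(\delta,\Lambda)$ if $|r|\le\delta^2$ and $|\nabla\Phi|_{3p^2,\delta}\le\Lambda$ at every point.
\end{defn}

\begin{lem}\label{lem:stage}
There are absolute constants $0<\theta<1<C$ with the following property. If $v$ is of type $(\delta,\Lambda)$ and $\|v_x-1\|\le1/2$, there is a smooth $w$, supported in $\supp E(\nabla v)$, such that $v+w$ is of type $(\theta\delta,C\Lambda)$ and $\|D^jw\|\le C\delta\Lambda^{j-1}$ for $j=0,1,2$.
\end{lem}

\begin{proof}
We use small absolute constants $\eta\gg a_0\gg\epsilon$, chosen in this order. The constants in $O(\cdot)$ do not depend on them.

Tile $\C^2=\R^4$ by cubes $Q$ of side $\eta$, and keep the finitely many that meet $\Phi(\{|r|\ge\delta^2/2\})$. Sort them into $16$ families, in each of which the open cubes $2Q$ are disjoint. If $Q$ has center $(p_Q/\delta,r_Q/\delta^2)$, choose $\kappa_Q$ with $\kappa_Q^2=3p_Qr_Q$, and put
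\[
b_Q=3p_Q^2-\kappa_Q,\qquad U_Q=\Phi^{-1}(2Q),\qquad a_Q=a_0\chi_Q(\Phi).
\]
Here $0\le\chi_Q\le1$ is smooth, equals $1$ on $Q$, is supported in $\frac32Q$ and has gradient $O(1/\eta)$. On $U_Q$ we use the coordinates associated with $(b_Q,\delta)$. There $b_Q-3p^2=O(\delta)$, so $\Phi$ and $a_Q$ have gradients $O(\Lambda)$. In particular, the distance from $\supp a_Q$ to the complement of $U_Q$ exceeds $2\epsilon/\Lambda$.

Keeping these objects fixed, we modify $v$ once for each family. Let tildes refer to the current function. Assume inductively that $|\tilde\Phi-\Phi|\le\eta$ and $|\nabla\tilde\Phi|_{3p^2,\delta}\le\tilde\Lambda$, where $\tilde\Lambda\geq\Lambda$. For $Q$ in the current family put $\kappa=3\tilde p^2-b_Q$. On $U_Q$ we have $\kappa=\kappa_Q+O(\eta\delta)$, and hence
\[
|\kappa|\asymp\delta,\qquad|\tilde r|\asymp\delta^2,\qquad\gamma:=3\tilde p\tilde r/\kappa^2=1+O(\eta).
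\]
The functions $g_1=ia_Q\tilde r/\kappa$ and $g_2=a_Q^2\tilde r/(4\kappa)$, extended by zero, are $O(a_0\delta)$ and have gradients $O(\delta\tilde\Lambda)$. Let $\lambda=\tilde\Lambda/\epsilon$, and let $g_j^*$ be the mollification of $g_j$ at scale $1/\lambda$ in $(X,T)$. We add to the current function
\[
w_Q=\frac{g_1^*}{\lambda}\sin\lambda X+\frac{g_2^*}{2\lambda}\sin2\lambda X.
\]
It is supported in $U_Q$, and these sets are disjoint within the family. We have $D^jw_Q=O(\delta\lambda^{j-1})$ for $j\le2$, and
\[
\partial_Xw_Q=\frac{\tilde r}{\kappa}z+O(\epsilon\delta),\qquad\partial_Tw_Q=O(\epsilon\delta),\qquad z:=ia_Q\cos\lambda X+\frac{a_Q^2}4\cos2\lambda X.
\]
By \eqref{eq:coord}, the new residual on $U_Q$ is
\begin{align}
r^+&=\tilde r+\kappa\,\partial_Xw_Q+3\tilde p(\partial_Xw_Q)^2+(\partial_Xw_Q)^3-\delta(\partial_{T_1}+i\partial_{T_2})w_Q\label{eq:newres}\\
&=\tilde r\big(1+z+\gamma z^2+O(a_Q^3)\big)+O(\epsilon\delta^2).\notag
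\end{align}
The logarithm of the modulus of the factor multiplying $\tilde r$ equals
\[
\Re\Big(z+\frac{z^2}2\Big)+O(\eta a_Q^2)=\frac{a_Q^2}4\cos2\lambda X-\frac{a_Q^2}2\cos^2\lambda X+O(\eta a_Q^2)\le-\frac{a_Q^2}8.
\]
Therefore $|r^+|\le e^{-a_Q^2/8}|\tilde r|+O(\epsilon\delta^2)$. By \eqref{eq:newres}, the step changes $\tilde\Phi$ by $O(a_0)$, which is at most $\eta/16$, and it replaces $\tilde\Lambda$ by a constant multiple of $\lambda$. This closes the induction.

At a point where initially $|r|\ge\delta^2/2$, some $a_Q$ equals $a_0$. So after the $16$ steps the residual is everywhere at most
\[
\big(\max\{1/2,e^{-a_0^2/8}\}+O(\epsilon)\big)\delta^2\le\theta^2\delta^2
\]
for an absolute $\theta\in(1/2,1)$. All the frequencies $\lambda$ are comparable to $\Lambda$, and $p$ has changed by at most $\eta\delta$. Hence $w=\sum w_Q$ has the stated properties.
\end{proof}

\begin{prop}\label{prop:reduce}
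There is an absolute constant $C_*\geq1$ with the following property. Let $0<\delta'\le\delta\le1/(4C_*)$, and let $v$ be smooth with $\|v_x-1\|\le1/4$, $\|E(\nabla v)\|\le\delta^2$ and $\|D^2v\|\le2/h$. Then there is a smooth $v^+$, equal to $v$ off $\supp E(\nabla v)$, such that
\[
\|E(\nabla v^+)\|\le\delta'^2,\quad\|v^+-v\|\le C_*\delta'^3h,\quad\|\nabla(v^+-v)\|\le C_*\delta,\quad\|D^2v^+\|\le\delta'^{-C_*}/h.
\]
\end{prop}

\begin{proof}
The function $v$ is of type $(\delta,\Lambda)$ with $\Lambda=C\delta'^{-3}/h$. Apply Lemma \ref{lem:stage} repeatedly until $\theta^j\delta\le\delta'$, which takes $j\le C\log(1/\delta')$ steps. The corrections sum to $O(\delta/\Lambda)$. Their gradients sum to $O(\delta)$, so the hypothesis on $v_x$ persists. The Hessian is at most $C^{j+1}\Lambda$.
\end{proof}

To force singularities we shall insert small bumps. Take a countable family of Schwartz functions $\psi$, with $\int|\psi|=1$ and $\hat\psi\in\Cl_c^\infty(\R^3\setminus0)$, such that every ball contains the support of some $\hat\psi$. Each $\psi$ is analytic, so we can pair it with some $\varphi\in\Cl_c^\infty(B_1)$ of $\Cl^2$ norm at most one such that $\int\varphi\psi\ne0$. Let $(y_k,\psi_k,\varphi_k)$ run through all the resulting triples with $y_k\in\mathbb Q^3\cap B_1$, each infinitely often. Given $0<h_k\le\delta_k\to0$, put
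\[
P_k(y)=\delta_k^3h_k\,\varphi_k\Big(\frac{y-y_k}{h_k}\Big),\qquad\Theta_kg=\int g(y_k+h_ky)\psi_k(y)\,\d y.
\]
Whenever we write $g\pm P_k$, the sign is chosen so that $|\Theta_k(g\pm P_k)|\ge|\Theta_kP_k|$.

\begin{lem}\label{lem:wf}
Let $u$ and $g_k$ be Lipschitz on $\R^3$, with $\|u-(g_k\pm P_k)\|=o(\delta_k^3h_k)$. Then $\WF(u)\supset B_1\times(\R^3\setminus0)$.
\end{lem}

\begin{proof}
Otherwise there are a triple $(y',\psi,\varphi)$ and a cutoff $\chi$, equal to $1$ near $y'$, such that $\widehat{\chi u}$ decays rapidly on the cone generated by $-\supp\hat\psi$. Consider the indices $k$ at which this triple occurs. Parseval's formula for $\chi u$, and the decay of $\psi$ for $(1-\chi)u$, give $\Theta_ku=O(h_k^5)$. But $|\Theta_ku|\ge(|\int\varphi\psi|-o(1))\delta_k^3h_k$, and $\delta_k^3h_k\ge h_k^4$.
\end{proof}

\begin{thm}\label{thm:holder}
For some $\alpha>0$, equation \eqref{eq:cubic} has a solution $u\in\Cl^{1,\alpha}_\loc(\R^3)$, equal to $u_*$ outside $B_2$, with $\WF(u)\supset B_1\times(\R^3\setminus0)$.
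\end{thm}

\begin{proof}
Take $\delta_0$ small, $\delta_{k+1}=\delta_k^2$, $h_k=\delta_k^{2C_*}$ and $v_0=u_*$. Suppose that $\|E(\nabla v_k)\|\le\delta_k^2$ and $\|D^2v_k\|\le1/h_k$. Apply Proposition \ref{prop:reduce} to $v_k\pm P_k$ with $(\delta,\delta',h)=(2\delta_k,\delta_{k+1},h_k)$. The result $v_{k+1}$ satisfies the same two bounds at level $k+1$, and
\[
\|\nabla(v_{k+1}-v_k)\|\le C\delta_k,\qquad\|D^2(v_{k+1}-v_k)\|\le2\delta_k^{-4C_*}.
\]
For small $\delta_0$ all the gradients stay within $1/4$ of $\nabla u_*$, and all the changes occur in $B_2$. By interpolation, $v_k-u_*$ converges in $\Cl^{1,\alpha}$ for $\alpha<1/(1+4C_*)$. The limit $u$ of $v_k$ solves \eqref{eq:cubic}, and $\|u-(v_k\pm P_k)\|\le C\delta_k^6h_k$. Now use Lemma \ref{lem:wf}.
\end{proof}

In particular, uniqueness in the analytic noncharacteristic Cauchy problem, which holds for $\Cl^2$ solutions \cite{Me1}, fails in $\Cl^{1,\alpha}$.

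To reach the order $1/3$ we alternate Proposition \ref{prop:reduce} with a step that concentrates the error near surfaces. For a bounded open set $U$ and $0<\beta<1$, put $I_\beta(U)=\int_U\dist(y,\partial U)^{-\beta}\,\d y$.

\begin{lem}\label{lem:pyr}
Let $\Xi\subset B_{r_2}$ be a finite set whose convex hull contains $B_{r_1}$, and let $U$ be bounded and open. There are a real Lipschitz function $g$, vanishing off $U$, and an open set $U'\subset U$ of full measure on which $g$ is locally affine with $\nabla g\in\Xi$. For each $\beta$ we have $I_\beta(U')\le CI_\beta(U)$, with $C$ depending only on $\beta$, $\#\Xi$ and $r_2/r_1$.
\end{lem}

\begin{proof}
Let $\eta=r_1/(4r_2)$. Vitali's lemma gives points $z_i\in U$, with $d_i=\dist(z_i,\partial U)$, such that the balls $B(z_i,\eta d_i)$ cover $U$ and the balls $B(z_i,\eta d_i/5)$ are disjoint. The pyramid
\[
g_i(y)=\tfrac12r_1d_i+\min_{\xi\in\Xi}\xi\cdot(y-z_i)
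\]
is positive on $B(z_i,\eta d_i)$ and nonpositive off $B(z_i,d_i/2)$. So $g=\max\{0,\sup_ig_i\}$ is Lipschitz, positive on $U$ and zero elsewhere.

If $B(z_j,d_j/2)$ meets $B(z_i,d_i/2)$, then $d_i/3\le d_j\le3d_i$, so the number of such $j$ is bounded. Hence, on $B(z_i,d_i/2)$, the function $g$ is locally affine with gradient in $\Xi$ off a bounded number of planes. Let $U'$ be the set of points of $U$ near which $g$ is affine with gradient in $\Xi$. The ball $B(z_i,\eta d_i)$ contributes at most $Cd_i^{3-\beta}$ to $I_\beta(U')$, and $\sum d_i^{3-\beta}\le CI_\beta(U)$ by disjointness.
\end{proof}

\begin{lem}\label{lem:fill}
Let $\epsilon>0$ be small, let $A\in\C^3$ satisfy $|A-\nabla u_*|\le1/4$ and $|E(A)|\le\epsilon^2$, and let $U$ be bounded and open. There are a Lipschitz function $w$, vanishing off $U$, and an open set $U'\subset U$ of full measure on which $w$ is locally affine and $E(A+\nabla w)=0$. Moreover $\|\nabla w\|\le C\epsilon$ with $C$ absolute, and $I_\beta(U')\le C_{\epsilon,\beta}I_\beta(U)$ for each $\beta$.
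\end{lem}

\begin{proof}
Call $A$ generic if $E(A)/A_0^3\notin\R$. For such $A$ put $p=A_0$, choose $c$ with $pc^2=-E(A)$, and define for real $a$
\[
\tau(a)=3p^2a+pc(3a^2-1)+c^2a^3,\qquad\xi(a)=(a,\Re\tau(a),\Im\tau(a)).
\]
Then $E(A+c\,\xi(a))=E(A)+pc^2=0$. Since $c/p\notin\R$, the vector $\xi(a)$ is the image of $(a,3a^2-1,a^3)$ under an invertible real linear map. So the points $\xi(\pm1)$, $\xi(\pm1/3)$ are affinely independent, and their barycenter with weights $\frac18,\frac18,\frac38,\frac38$ is $0$. Apply Lemma \ref{lem:pyr} to these four points and take $w=cg$. The constant in the bound for $I_\beta$ is locally uniform in $A$ on the open set of generic points.

For arbitrary $A$, let $\Xi$ consist of the three coordinate vectors and their opposites. As $A_1+iA_2\neq0$, the holomorphic function $c\mapsto E(A+c\xi)/(A_0+c\xi_0)^3$ is nonconstant for each $\xi\in\Xi$. It is therefore real only on a nowhere dense set. Choose $|c|\le\epsilon^2$ such that the six points $A+c\xi$ are generic. Start with $cg$, where $g$ is given by Lemma \ref{lem:pyr}. Then apply the first construction on each of the six open sets where $g$ is locally affine with a given gradient. The same $c$ serves in a neighborhood of $A$, so compactness makes the constant independent of $A$.
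\end{proof}

\begin{thm}\label{thm:sobolev}
Equation \eqref{eq:cubic} has a solution $u\in\Cl^1(\R^3)$ such that $\WF(u)\supset B_1\times(\R^3\setminus0)$ and $\nabla u\in W_\loc^{\sigma,q}$ whenever $q\geq1$ and $0<\sigma q<1$. Thus \eqref{eq:incl} holds for all $\Cl^1$ solutions of \eqref{eq:cubic} with $\nabla u\in W_\loc^{\sigma,3}$ if and only if $\sigma\ge1/3$.
\end{thm}

\begin{proof}
Let $\delta_k=2^{-k}\delta_0$ with $\delta_0$ small, and let $\beta_k\uparrow1$. We construct Lipschitz functions $v_k$ and compact sets $\Sigma_k$ such that:
\begin{enumerate}
\item off $\Sigma_k$, the function $v_k$ is locally affine and $E(\nabla v_k)=0$;
\item $\dist(\cdot,\Sigma_k)^{-\beta}$ is locally integrable for every $\beta<1$;
\item $\nabla v_k$ is within $\delta_k$, in $L^\infty$, of a uniformly continuous function.
\end{enumerate}
Start with $v_0=u_*$ and $\Sigma_0=\{0\}$. Given $v_k$, write $\delta=\delta_k$ and $\Sigma=\Sigma_k\cup\{y_k\}$. Let $\Sigma^h$ be the closed $h$-neighborhood of $\Sigma$, where $h=h_k\le\delta$ is still to be chosen. Constants $C$ are absolute, while constants $C'$ may depend on $k$ but not on $h$.

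First put $v'=v_k*\phi_h\pm P_k$. For small $h$, the oscillation of $\nabla v_k$ on balls of radius $h$ is at most $3\delta$. Arguing as for \eqref{eq:cet}, we get
\[
\|E(\nabla v')\|\le C\delta^2,\qquad\|\nabla(v'-v_k)\|\le4\delta,\qquad\|D^2v'\|\le2/h.
\]
Also $v'=v_k$ off $\Sigma^h$. Proposition \ref{prop:reduce} with $\delta'=\delta^2$ gives a smooth $v''$, equal to $v_k$ off $\Sigma^h$, with $\|E(\nabla v'')\|\le\delta^4$ and $\|D^2v''\|\le C'/h$.

Next take the standard triangulation of a cubic grid, with simplices of diameter $\eta h$. Choose $\eta\le\delta^4$, independent of $h$, so that the piecewise affine interpolant $v'''$ of $v''$ satisfies $\|\nabla(v'''-v'')\|\le\delta^4$. Let $V\subset\Sigma^{2h}$ be the union of the closed simplices meeting $\Sigma^h$. Then $v'''=v_k$ off $V$. In each open simplex $S\subset V$ apply Lemma \ref{lem:fill}, with $A=\nabla v'''|_S$ and $\epsilon=C\delta^2$, to obtain $w_S$ and $S'$. Set
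\[
v_{k+1}=v'''+\sum_Sw_S,\qquad\Sigma_{k+1}=V\setminus\bigcup_SS'.
\]
Properties (1) and (2) hold by Lemma \ref{lem:fill}. Property (3) holds because $\|\nabla(v_{k+1}-v'')\|\le C\delta^2\le\delta/2$. Moreover,
\begin{equation}\label{eq:incr}
\|v_{k+1}-v'\|\le C\delta^6h,\qquad\|v_{k+1}-v_k\|\le Ch,\qquad\|\nabla(v_{k+1}-v_k)\|\le C\delta.
\end{equation}
Each operation changes the gradient by $O(\delta_k)$. So for small $\delta_0$ all the gradients stay within $1/4$ of $\nabla u_*$, as was required.

The function $g_k=\nabla(v_{k+1}-v_k)$ is bounded, vanishes off $V$, and is locally constant off $\Sigma\cup\Sigma_{k+1}$. Therefore, with $\beta=\beta_k$,
\[
\iint\frac{|g_k(y)-g_k(y')|}{|y-y'|^{3+\beta}}\,\d y\,\d y'\le C'\int_V\dist(y,\Sigma)^{-\beta}\,\d y+C'\sum_SI_\beta(S').
\]
By scaling, $I_\beta(S')\le C'I_\beta(S)\le C'h^{-\beta}|S|$. The right-hand side is thus at most $C'\int_{\Sigma^{2h}}\dist(y,\Sigma)^{-\beta}\,\d y$, which tends to zero with $h$ by (2). So does $|V|$. We fix $h_k$ so small that $\|g_k\|_{W^{\beta_k,1}}\le2^{-k}$ and, if $k\geq1$, $h_k\le\delta_{k-1}^4h_{k-1}$.

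By \eqref{eq:incr}, the functions $v_k$ and their gradients converge in $L^\infty$ to some $u$ and $\nabla u$. By (3) and (1), $u$ is a $\Cl^1$ solution. For fixed $\beta\le\beta_k$ we have $\|g_k\|_{W^{\beta,1}}\le C_\beta\|g_k\|_{W^{\beta_k,1}}$. Hence $\nabla u\in W_\loc^{\beta,1}$ for every $\beta<1$, and since $\nabla u$ is bounded it lies in $W_\loc^{\beta/q,q}$ as well. Also $\|u-(v_k*\phi_{h_k}\pm P_k)\|\le C\delta_k^4h_k$, so Lemma \ref{lem:wf} applies. The last assertion follows from this example and Theorem \ref{thm:main} with $N=1$ and $\nu=(1,i)$.
\end{proof}

\end{document}
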